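\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\disp}[1]{\lVert #1 \rVert}
\newcommand{\dcon}{d_{\mathrm{Con}}}
\newcommand{\vaisala}{V\"ais\"al\"a}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title[Bi-Lipschitz extension without Sullivan's theorem]{Bi-Lipschitz Extension from Boundaries of Hyperbolic Spaces without Sullivan's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Tukia and \vaisala{}, quasi-symmetries of $\R^n$ extend to bi-Lipschitz maps of real hyperbolic space. Lukyanenko proved the same for metric similarity spaces of dimension other than 4. Both proofs glue local approximations by means of Sullivan's deformation theorem, which rests on \'etale homotopy theory.

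We give a short proof of Lukyanenko's theorem in which the gluing is done by an explicit formula, a product of three conjugates. No tiling is needed, and the only deep ingredient is the classical piecewise-linear topology of $\R^m$. The argument also covers the complex hyperbolic plane.
\end{abstract}

\maketitle

\section{Introduction}

Many negatively curved manifolds have an upper half-space model $H\times\R^+$, in which the boundary at infinity is $H\cup\{\infty\}$ and the dilations of $H$ act as isometries. For real hyperbolic space $H$ is Euclidean space, and for complex hyperbolic space it is the Heisenberg group. Quasi-isometries fixing $\infty$ correspond, up to bounded error, to quasi-symmetries of $H$. Since a quasi-isometry need not even be continuous, one would like to find a bi-Lipschitz map with the same boundary values. The basic result is from 1982.

\begin{thm}[Tukia-\vaisala{} \cite{TV82}]
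Each quasi-symmetry of $\R^n$ is the boundary map of a bi-Lipschitz homeomorphism of $\Hyp^{n+1}_\R$.
\end{thm}

Xie \cite{Xie} obtained the analogous result for universal covers of closed negatively curved manifolds of dimension other than 4. Lukyanenko introduced \textit{metric similarity spaces}, half-spaces which need not cover any compact manifold, and proved the following (the precise form is Theorem \ref{thm:main}).

\begin{thm}[Lukyanenko \cite{Luk}]
\label{thm:intro}
If a metric similarity space $H^+=H\times\R^+$ does not have dimension 4, then each quasi-symmetry of $H$ is the boundary map of a bi-Lipschitz homeomorphism of $H^+$. Consequently, each quasi-isometry of $H^+$ fixing $\infty$ lies within bounded distance of a bi-Lipschitz homeomorphism.
\end{thm}

The three proofs share a plan. The boundary map is lifted to a homeomorphism, the lift is approximated locally by piecewise-linear (PL) maps, and the approximations are glued together. The gluing is done with Sullivan's Lipschitz version \cite{Sul, TV81} of the deformation theorem of Edwards-Kirby \cite{EK}. Sullivan's proof requires closed almost parallelizable hyperbolic manifolds, whose existence comes from \'etale homotopy theory \cite{DS}. In \cite{TV82, Luk}, the constants are then kept bounded by arranging, with the help of a dyadic tiling, that only finitely many gluing problems occur up to isometry.

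Our purpose is to prove Theorem \ref{thm:intro} without any of this gluing machinery. We show directly that an embedding close to the identity can be cut off so that it becomes the identity outside a ball (Lemma \ref{lemma:cutoff}). The construction uses only sawtooth functions and conjugation. It comes with explicit bounds on both the error and the bi-Lipschitz constant, and the theorem follows from these by a short induction.

Several ideas are borrowed. The use of compactness and of a coloring is due to Tukia-\vaisala{}. That a hyperbolic metric makes a cut-off Lipschitz is Sullivan's insight, and the statement of Lemma \ref{lemma:cutoff} is a variant of his theorem. Our product of three conjugates is a relative of the wrapping (or furling) trick of Edwards; see \cite{EK, Sie}. Treating one coordinate at a time is familiar from convex integration. To our knowledge, the resulting proof of Lemma \ref{lemma:cutoff} is new.

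Section \ref{sec:mss} describes the spaces and produces the local approximations. Section \ref{sec:approx} contains the cut-off construction and the proof of the main theorem. In Section \ref{sec:discussion} we treat dimension 4 and compare the argument with its predecessors. No result of \cite{Luk} is used.

\section{Metric Similarity Spaces}
\label{sec:mss}

\subsection{Basics}
If $u$ maps a subset of a metric space into that space, its \textit{displacement} is $\disp{u}=\sup_z d(uz,z)$. We say that $u$ is \textit{$L$-bi-Lipschitz at $z$} if it is $L$-bi-Lipschitz on some neighborhood of $z$. A homeomorphism of a connected Riemannian manifold that is $L$-bi-Lipschitz at every point is $L$-bi-Lipschitz. We write $B_R$ for the open ball of radius $R$ about $0\in\R^m$.

Given a homeomorphism $\eta$ of $[0,\infty)$, a homeomorphism $f$ of a metric space is an \textit{$\eta$-quasi-symmetry} if, for all distinct $x,y,z$,
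\[
\frac{d(fx,fy)}{d(fx,fz)}\le \eta\left(\frac{d(x,y)}{d(x,z)}\right).
\]

\begin{defi}
\label{defi:mss}
Let $(H,d_H)$ be a metric space homeomorphic to $\R^n$, $n\ge1$. Let $\Gamma$ be a group of isometries of $H$ with $\Gamma K=H$ for some compact $K$, and let $\alpha$ be a bijection of $H$ that multiplies distances by $a>1$. A \textit{metric similarity space} is the manifold $H^+=H\times\R^+$ with a Riemannian metric that is invariant under $(x,t)\mapsto(\alpha x,at)$ and under $(x,t)\mapsto(\gamma x,t)$ for $\gamma\in\Gamma$. We write $m=n+1$ for its dimension, $d$ for its distance, and $G$ for the group generated by $\Gamma$ and $\alpha$.
\end{defi}

The definition in \cite{Luk} asks in addition that $\Gamma$ be discrete and give a tiling compatible with $\alpha$. We will not need these conditions.

Closed balls in $H$ of some fixed radius are compact, by co-compactness, so all closed balls are compact, by scaling. The $G$-translates of $Q_0=K\times[1,a]$ cover $H^+$, so $H^+$ is complete. For $m\ne4$ we identify $H^+$ with $\R^m$ as a smooth manifold, which is possible since $\R^m$ has only one smooth structure \cite{Moise, Mun, Sta}.

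\subsection{The Cone Metric}
For $z=(x,t)$ and $z'=(x',t')$ in $H^+$, put
\[
D(z,z')=d_H(x,x')+\max\{t,t'\},\qquad \dcon(z,z')=\log\frac{D(z,z')^2}{tt'}.
\]
Bonk-Schramm \cite[\S7]{BS} showed that $\dcon$ is a roughly geodesic Gromov hyperbolic metric. (They work over bounded spaces, but their constants are absolute.)

\begin{lemma}
\label{lemma:cone}
The identity map of $H^+$ is a quasi-isometry between $d$ and $\dcon$.
\begin{proof}
Both metrics are $G$-invariant, and for both the bounded sets are the relatively compact ones. By co-compactness, a bound on either distance between two points gives a bound on the other. Cutting a $d$-geodesic into unit pieces now gives $\dcon\le Cd+C$. For the converse, let $T=D(z,z')$ and travel from $z$ to $z'$ by way of $(x,T)$ and $(x',T)$. The two vertical segments have total $\dcon$-length $\dcon(z,z')$, and the middle step has size at most $\log4$. Cutting the segments into unit pieces gives $d\le C\dcon+C$.
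\end{proof}
\end{lemma}

\subsection{Lifting Methods}

\begin{defi}[cf. \cite{Luk}]
A \textit{lifting method} assigns to each quasi-symmetry $f$ of $H$ a homeomorphism $\widehat f$ of $H^+$, in such a way that:
\begin{enumerate}
\item $\widehat f$ extends to a homeomorphism of $H\times[0,\infty)$ equal to $f$ on $H\times\{0\}$;
\item $f\mapsto\widehat f$ is continuous for the compact-open topologies;
\item $\widehat{g'fg}=g'\widehat fg$ for all $g,g'\in G$.
\end{enumerate}
\end{defi}

\begin{example}
\label{ex:lift}
Lifting methods always exist. Modifying a formula of \cite{TV82}, let $\widetilde f(x,t)=(fx,\tau_f(x,t))$, where
\[
\tau_f(x,t)=\max_{y\in H}\left(1-\frac{d_H(x,y)}{t}\right)d_H(fx,fy).
\]
Only the compact ball $d_H(x,y)\le t$ matters, so $\tau_f(x,t)$ is continuous in $(f,x,t)$, and it tends to $0$ with $t$, locally uniformly in $x$. The maximum is positive, hence attained at some $y\ne x$, so $\tau_f$ is strictly increasing in $t$. It is unbounded in $t$ because $f(H)$ is unbounded. This gives (1) and (2), and (3) is immediate from the formula.
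\end{example}

\subsection{Compactness and Local Approximation}
We use the following classical theorem, as do \cite{TV82, Luk}.

\begin{thm}[PL approximation]
\label{thm:pl}
If $m\ne4$, every homeomorphism of $\R^m$ is a locally uniform limit of PL homeomorphisms.
\end{thm}

For $m\le3$ see \cite{Moise}. For $m\ge5$ it combines the Connell-Bing approximation theorem \cite[\S4.11]{Rus} with Kirby's stable homeomorphism theorem \cite{Kir}.

\begin{lemma}
\label{lemma:local}
Suppose $m\ne4$, and let $h=\widehat f$ be the lift of a quasi-symmetry. Then $h$ is uniformly continuous. Moreover, for all $R,\delta>0$ there is an $L$ such that every $p\in H^+$ admits an $L$-bi-Lipschitz embedding $F_p:B(p,R)\to H^+$ with $\disp{h^{-1}F_p}\le\delta$.
\begin{proof}
Let $f$ be $\eta$-quasi-symmetric and fix $x_0\ne y_0$ in $H$. Let $\mathcal F$ consist of the $\eta$-quasi-symmetries $k$ with $kx_0\in K$ and $1\le d_H(kx_0,ky_0)\le a$. This family is pointwise bounded and equicontinuous, and its limits are $\eta$-quasi-symmetric embeddings \cite[Chapter 10]{Hei}. Such an embedding is proper, and it is open by invariance of domain, so it is onto. By Arzel\`a-Ascoli, $\mathcal F$ is compact, and therefore so is $\mathcal K=\{\widehat k: k\in\mathcal F\}$.

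Given $p$, choose $g\in G$ with $p\in gQ_0$. Then choose $g'\in G$, a power of $\alpha$ followed by an element of $\Gamma$, with $g'fg\in\mathcal F$. By equivariance, $g'hg\in\mathcal K$. Let $Q$ be the closed $R$-neighborhood of $Q_0$. As $\mathcal K$ is equicontinuous on $Q$, the map $h$ is uniformly continuous.

By Theorem \ref{thm:pl}, each $k\in\mathcal K$ admits a bi-Lipschitz embedding $P:Q\to H^+$ with $\disp{k^{-1}P}<\delta$. This inequality is an open condition on $k$, because inversion is continuous in the homeomorphism group of a manifold \cite{Are}. So finitely many maps $P$ serve all of $\mathcal K$, and they are $L$-bi-Lipschitz for a common $L$. Take the $P$ that serves $g'hg$, and let $F_p=(g')^{-1}Pg^{-1}$.
\end{proof}
\end{lemma}

\section{Bi-Lipschitz Approximation}
\label{sec:approx}

\subsection{Motivating Example: Jumping Backward}
Let $u$ be a homeomorphism of $\R^m$ with small displacement. Conjugating $u$ by a dilation shrinks the displacement and does not change the bi-Lipschitz constant. To make $u$ die out along a hypersurface, we would therefore like to conjugate it by a map $E$ that expands by about $1/t$ at distance $t$ from the hypersurface. No homeomorphism near the identity does this. A sawtooth map does, but it has to jump backward from time to time.

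Such jumps can be absorbed. Let $\chi(x_1)$ increase continuously from $0$ to $1$ over a bounded interval. For $\theta=0,\chi,1$, let $E_\theta$ add $\theta$ to the coordinate $x_1$, and put $u_\theta=E_\theta^{-1}uE_\theta$. The map $u_\chi$ equals $u_0$ to the left of the interval and $u_1$ to its right, away from the endpoints. Hence the homeomorphism
\[
u_1\,u_\chi^{-1}\,u_0
\]
equals $u_1$ on the left and $u_0$ on the right. It behaves like the conjugate of $u$ by a map that jumps backward by $1$.

\subsection{Cutting Off an Embedding}

\begin{lemma}[Cut-off Lemma]
\label{lemma:cutoff}
For each $m\ge2$ there is an $R>0$, and for each $r\in(0,1)$ a constant $C$, with the following property. If $u:B_R\to\R^m$ is an embedding with $\disp u\le1/C$, then there is a homeomorphism $v$ of $\R^m$ such that:
\begin{enumerate}
\item $v=u$ on $B_2$, and $v$ is the identity outside $B_{R-2}$;
\item $\disp v\le C\disp u$;
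\item if $z\in B_{R-1}$ and $u$ is $L$-bi-Lipschitz at each point of $B(z,r)$, then $v$ is $CL^{3^m}$-bi-Lipschitz at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Below, $C$ denotes various constants depending only on $m$ and $r$, and $\disp u$ is assumed small in terms of them. In particular, $u^{-1}$ is defined on $B_{R-1}$, by Brouwer's fixed point theorem.

\smallskip
Step 1 (Coordinates and metrics).
Starting from a disk in the plane and repeatedly forming solids of revolution, we obtain a compact connected smooth domain $W\subset\R^m$ bounded by an $(m-1)$-torus. Let $\Omega$ be its interior. Position $W$ and choose $R$ so that $\overline{B_2}\subset\Omega$ and $W\subset B_{R-2}$. On a two-sided collar of $\partial W$ inside $B_{R-2}\setminus\overline{B_2}$, take coordinates
\[
x_1=t\in[-5,5],\qquad x_2,\dots,x_m\in\R/\ell\Z,
\]
with $\Omega$ on the side $t>0$. If the collar is thin and the integer $\ell$ is large, then $\sum dx_j^2$ extends to a Riemannian metric $ds_0^2$ on $\R^m$ with
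\begin{equation}
\label{eq:large}
(4m/r)\,|dz|\le ds_0\le C\,|dz|.
\end{equation}
On $\Omega$, let $\rho=\min\{t,1\}$ in the collar and $\rho=1$ elsewhere. For $1\le i\le m$, give $\Omega$ the complete metric that equals
\[
ds_i^2=\rho^{-2}(dx_1^2+\dots+dx_i^2)+dx_{i+1}^2+\dots+dx_m^2
\]
in the collar and $ds_0^2$ elsewhere. Write $d_i$ and $\disp\cdot_i$ for the corresponding distance and displacement.

Put $u_0=u$. We will construct homeomorphisms $u_1,\dots,u_m$ of $\Omega$ such that:
\begin{enumerate}
\item[(a)] $u_i=u$ on $B_2$, and $\disp{u_i}_i\le C\disp{u_{i-1}}_{i-1}$;
\item[(b)] if $u_{i-1}$ is $L$-bi-Lipschitz for $d_{i-1}$ at all points of its domain within $d_0$-distance $3$ of $z$, then $u_i$ is $CL^3$-bi-Lipschitz for $d_i$ at $z$.
\end{enumerate}
In Steps 2--4 we fix $i$ and write $w=u_{i-1}$.

\smallskip
Step 2 (The sawtooth).
Let $\{\cdot\}$ denote the fractional part, and let $\psi(t)=\max(0,1-|\log_2t|)$. For $t>0$, define
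\[
e=\begin{cases}
t+\{\log_2t\}\,\mathbf 1_{t<1}&\text{if }i=1,\\[2pt]
x_i+\sum_{k\ge0}\psi(2^kt)\,\{2^kx_i\}&\text{if }i\ge2,
\end{cases}
\]
and let $E$ be the map that replaces the coordinate $x_i$ by $e$. The weights $\psi(2^kt)$ vanish unless $1/2<2^kt<2$. Their sum is at most $1$, and equals $1$ when $t\le1$. Hence $0\le e-x_i\le1$, the map $E$ is the identity for $t\ge2$, and away from the jumps of $e$ we have, almost everywhere,
\begin{equation}
\label{eq:slope}
C^{-1}\le\rho\,\frac{\partial e}{\partial x_i}\le C,\qquad\left|\rho\,\frac{\partial e}{\partial t}\right|\le C.
\end{equation}

All the jumps are backward: as $x_i$ increases past a value $c$, the function $e$ drops by some $J_c(t)\in[0,1]$. If $i=1$, then $c\in\{1,\frac12,\frac14,\dots\}$ and $J_c=1$. If $i\ge2$, then $c$ is a dyadic rational and $J_c(t)$ is the sum of the $\psi(2^kt)$ over all $k\ge0$ with $2^kc\in\Z$. In both cases $|\rho J_c'|\le C$, and $J_c>0$ on an interval of values of $t$. The \textit{ramp} at $c$ is the set
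\[
T_c=\{J_c>0,\ c\le x_i\le c+\rho/10\}.
\]

The \textit{$s$-box} about a point $z$ consists of the points whose first $i$ coordinates differ from those of $z$ by less than $s\rho(z)$, and whose other coordinates differ by less than $s$. It is comparable to a $d_i$-ball of radius $s$. A $\frac1{10}$-box meets at most one ramp. Indeed, the values $c$ whose ramps meet it lie in an interval of length $\rho(z)/3$. But they are more than $\rho(z)/3$ apart: for $i=1$ they are powers of $2$ exceeding $\rho(z)/2$, and for $i\ge2$ they lie in lattices $2^{-k}\Z$ with $2^{-k}>0.45\,\rho(z)$.

\smallskip
Step 3 (The formula).
Let $B$ be the $\frac1{10}$-box about a point with $0<t\le4$. We define three maps $E_0,E_\chi,E_1$ on $B$. If $B$ meets no ramp, they all equal $E$. If $B$ meets $T_c$, let $\chi$ be the function $10(x_i-c)/\rho$ truncated to $[0,1]$, and let $E_\theta$ replace $x_i$ by
\[
e+(\theta-\mathbf 1_{x_i<c})\,J_c,\qquad\theta=0,\chi,1.
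\]
Thus $E_1$ continues $E$ from the left of the jump, and $E_0$ continues it from the right.

These three functions are continuous on $B$ and differ from $x_i$ by at most $2$. They satisfy \eqref{eq:slope}, because $\chi J_c$ is nondecreasing in $x_i$ and has derivatives of size at most $C/\rho$. So each $E_\theta$ is an embedding. It is also $C$-bi-Lipschitz at every point as a map from $d_i$ to $d_{i-1}$. For $i=1$ this is the first part of \eqref{eq:slope}. For $i\ge2$, pulling back $ds_{i-1}^2$ replaces $dx_i$ by a bounded combination of $dx_i/\rho$ and $dt/\rho$ whose first coefficient is at least $C^{-1}$, and $(dt/\rho)^2$ is already a term of $ds_{i-1}^2$.

Put $w_\theta=E_\theta^{-1}wE_\theta$. Lifting short paths through $E_\theta$, we see that $w_\theta^{\pm1}$ are defined at the points of $B$ farther than $C\disp w_{i-1}$ from $\partial B$, and move them by at most $C\disp w_{i-1}$, all in the metric $d_i$. On the concentric $\frac1{20}$-box we may therefore define
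\begin{equation}
\label{eq:formula}
u_i=w_1\,w_\chi^{-1}\,w_0.
\end{equation}

\smallskip
Step 4 (The formulas agree).
Suppose $z$ lies in two of these $\frac1{20}$-boxes. The $\frac1{100}$-box $B'$ about $z$ lies in both of the larger boxes, and the evaluation of \eqref{eq:formula} at $z$ uses only the restrictions of the $E_\theta$ to $B'$. If $B'$ meets a ramp, then both boxes meet it, and they use the same formula.

If $B'$ meets no ramp, we claim that both formulas give $(E|_{B'})^{-1}wE(z)$. This is clear for a box that meets no ramp, so consider one that meets $T_c$. Where $J_c=0$, the three maps equal $E$. The set $B'\cap\{J_c>0\}$ is convex, so it lies on one side of $T_c$. If it lies to the left, then $E_\chi=E_0$ and $E_1=E$ on $B'$. If it lies to the right, then $E_\chi=E_1$ and $E_0=E$ on $B'$. In either case two adjacent factors of \eqref{eq:formula} cancel, which proves the claim.

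In particular $u_i=w$ where $t>3$, and we put $u_i=w$ on the rest of $\Omega$. Properties (a) and (b) can now be read off from \eqref{eq:formula}. The map $u_i$ is injective on all $d_i$-balls of some fixed radius and moves points by much less than that radius, so it is injective. It is open by invariance of domain, and proper because its displacement is bounded. Hence it is a homeomorphism of $\Omega$.

\smallskip
Step 5 (Closing up).
Let $v$ equal $u_m$ on $\Omega$ and the identity elsewhere. We have $ds_m=ds_0/\rho$, and $\log\rho$ is $1$-Lipschitz for $d_m$. By (a), the maps $u_m^{\pm1}$ therefore change $\rho$ by at most a factor of $2$, and move each $z\in\Omega$ a Euclidean distance at most $C\rho(z)\disp u$. So $v$ is a homeomorphism satisfying (1) and (2).

Let $z$ be as in (3). By \eqref{eq:large}, a $d_0$-distance of $3m$ is a Euclidean distance of at most $3r/4$. Applying (b) $m$ times, we find that $v$ is $CL^{3^m}$-bi-Lipschitz for $d_m$ at each point of $\Omega\cap B(z,r/4)$. Since $\rho$ changes by a bounded factor, the same is true for the Euclidean metric. Finally, $v$ is the identity off $\Omega$. Cutting a line segment at its first and last points outside $\Omega$ shows that the Lipschitz bound holds for $v$ near $z$ and for $v^{-1}$ near $v(z)$, even if $z\in\partial W$.
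\end{proof}

\subsection{Main Theorem}

\begin{thm}[Main Theorem]
\label{thm:main}
Let $H^+$ be a metric similarity space of dimension $m\ne4$ with a lifting method $\wedge$. For every quasi-symmetry $f$ of $H$ and every $\epsilon>0$, there is a bi-Lipschitz homeomorphism $F$ of $H^+$ such that $\sup_zd(\widehat fz,Fz)<\epsilon$ and $\partial F=f$; that is, $F$ extends continuously to $H\times\{0\}$ by $f$.
\end{thm}

\begin{proof}
Write $h=\widehat f$, and take $R$ from Lemma \ref{lemma:cutoff}.

\smallskip
Step 1 (Coloring).
By co-compactness, after multiplying the metric and $\epsilon$ by a large constant, we may assume that normal coordinates identify each ball $B(p,2R)$ with $B_{2R}$ by a $2$-bi-Lipschitz map. Let $X\subset H^+$ be a maximal $1$-separated set. Again by co-compactness, there is an $N$ such that each ball of radius $4R$ contains at most $N$ points of $X$. Coloring greedily, we split $X$ into $4R$-separated sets $X_1,\dots,X_N$. Put
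\[
A_k=\bigcup\{B(p,2-k/N): p\in X_1\cup\dots\cup X_k\},
\]
so that $A_0=\emptyset$ and $A_N=H^+$. We will use Lemma \ref{lemma:cutoff} with $r=1/(4N)$, and $C$ is the resulting constant.

\smallskip
Step 2 (Induction on the color).
Let $\delta>0$ be small, and take $L$ and the maps $F_p$ from Lemma \ref{lemma:local}. We construct homeomorphisms $\varphi_0=\mathrm{id},\varphi_1,\dots,\varphi_N$ of $H^+$ such that
\begin{enumerate}
\item[(i)] $\disp{\varphi_k}\le C_k\delta$, with $C_k$ independent of $\delta$;
\item[(ii)] for some $L_k$, the map $h\varphi_k$ is $L_k$-bi-Lipschitz at each point of $A_k$.
\end{enumerate}
Given $\varphi_k$, consider for each $p\in X_{k+1}$ the embedding
\[
u_p=(h\varphi_k)^{-1}F_p=\varphi_k^{-1}(h^{-1}F_p)
\]
of $B(p,R)$. Its displacement is at most $(C_k+1)\delta$, so we can apply Lemma \ref{lemma:cutoff} to it in normal coordinates. The resulting homeomorphisms are supported in the disjoint balls $B(p,R)$. Together they form a homeomorphism $v$ of $H^+$ with $\disp v\le4C(C_k+1)\delta$. Let $\varphi_{k+1}=\varphi_kv$. Then (i) holds.

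To check (ii), let $z\in A_{k+1}$. If $z\in B(p,2)$ for some $p\in X_{k+1}$, then $h\varphi_{k+1}=F_p$ near $z$. Otherwise $B(z,1/N)\subset A_k$. As $\delta$ is small, $v(z)\in A_k$, so it suffices to bound the bi-Lipschitz constant of $v$ at $z$. Either $v$ is the identity near $z$, or $z\in B(p,R-1)$ for some $p\in X_{k+1}$. In the second case, the coordinate ball of radius $r$ about $z$ lies in $B(z,1/(2N))$, so $u_p$ maps it into $A_k$. Hence $u_p=(h\varphi_k)^{-1}F_p$ is $LL_k$-bi-Lipschitz at each point of that ball. By part (3) of Lemma \ref{lemma:cutoff}, $v$ is $4C(4LL_k)^{3^m}$-bi-Lipschitz at $z$.

\smallskip
Step 3 (Error and boundary values).
The homeomorphism $F=h\varphi_N$ is $L_N$-bi-Lipschitz at every point, so it is bi-Lipschitz. Since $h$ is uniformly continuous and $\disp{\varphi_N}\le C_N\delta$, we have $\sup_zd(hz,Fz)<\epsilon$ for small $\delta$.

Write $hz=(x,t)$ and $Fz=(x',t')$. By Lemma \ref{lemma:cone}, the $\dcon$-distance between these points is bounded, so $d_H(x,x')+t'$ is at most a constant times $t$. If $z\to(y,0)$, then $hz\to(fy,0)$, and therefore $Fz\to(fy,0)$.
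\end{proof}

With Example \ref{ex:lift}, this proves the first assertion of Theorem \ref{thm:intro}. The second follows in the usual way.

\begin{cor}
\label{cor:qi}
The space $H^+$ is Gromov hyperbolic, with boundary $H\cup\{\infty\}$. If $m\ne4$, then every quasi-isometry $\Phi$ of $H^+$ fixing $\infty$ lies within bounded distance of a bi-Lipschitz homeomorphism.
\begin{proof}
By Lemma \ref{lemma:cone}, we may compute with the hyperbolic metric $\dcon$. Its Gromov product at $o=(x_0,1)$ is given by
\[
e^{-(z|z')_o}=\frac{D(z,z')}{D(z,o)\,D(z',o)}.
\]
This identifies the boundary with $H\cup\{\infty\}$, and $d_H$ with a visual metric based at $\infty$. A quasi-isometry fixing $\infty$ induces a quasi-symmetry of such a metric \cite[\S5.2]{BuS}. Theorem \ref{thm:main} thus provides a bi-Lipschitz $F$ with the same boundary map $f$ as $\Phi$.

A point $z=(x,t)$ is uniformly close to all three sides of the ideal triangle with vertices $x,y,\infty$, where $y$ is chosen with $d_H(x,y)=t$. By the stability of quasi-geodesics, both $\Phi z$ and $Fz$ are uniformly close to all three sides of the triangle with vertices $fx,fy,\infty$. Such points form a set of uniformly bounded diameter.
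\end{proof}
\end{cor}

\section{Discussion}
\label{sec:discussion}

\subsection{Dimension Four}
The dimension restriction was used only to approximate the members of $\mathcal K$ in Lemma \ref{lemma:local}. The device by which Tukia-\vaisala{} handle $\Hyp^4_\R$ therefore gives the following.

\begin{prop}
\label{prop:four}
Suppose that $H$ is a smooth $3$-manifold and that $H^+$ has the product smooth structure. Then Theorem \ref{thm:main} holds for the lifting method of Example \ref{ex:lift}, and so does the conclusion of Corollary \ref{cor:qi}.
\begin{proof}
Identify $H$ smoothly with $\R^3$. We must approximate a lift $(x,t)\mapsto(kx,\tau_k(x,t))$ by bi-Lipschitz embeddings on a compact rectangular box. Approximate $k$ by a PL homeomorphism $k'$. Mollifying $\tau_k$ and adding a small multiple of $t$, approximate it by a smooth positive function $\tau'$ with $\partial\tau'/\partial t>0$. Then $(x,t)\mapsto(k'x,\tau'(x,t))$ is bi-Lipschitz on the box.
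\end{proof}
\end{prop}

This applies to the complex hyperbolic plane $\Hyp^2_\C$, which is excluded in \cite{Xie, Luk}. Its isometry group is transitive on the boundary, so every quasi-isometry of $\Hyp^2_\C$ lies within bounded distance of a bi-Lipschitz homeomorphism.

\subsection{Comparison with Earlier Proofs}
The proof in \cite{Luk} uses two deep results, PL approximation and Sullivan's theorem. We keep the first and replace the second by formula \eqref{eq:formula}. The form of Lemma \ref{lemma:cutoff} also removes three other parts of that proof.
\begin{enumerate}
\item The new bi-Lipschitz constant is bounded in terms of the old one. There is no need to keep the number of gluing problems finite, and so no need for a tiling.
\item The error bound is linear and does not involve $L$. One parameter $\delta$ replaces a chain of tolerances chosen in reverse order.
\item Each stage of the induction is a homeomorphism of $H^+$, so the final map needs no separate proof of injectivity.
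\end{enumerate}

Since no lattice is required, the theorem applies to $N\rtimes\R^+$ for every Carnot group $N$, whether or not its structure constants are rational.

\subsection{Concluding Remarks}
Our argument depends on PL approximation only through Lemma \ref{lemma:local}. For a well-chosen lift, even that might be avoidable.

\begin{prob}
Is there a lifting method for which the conclusion of Lemma \ref{lemma:local} can be proved directly from quasi-symmetry, without Theorem \ref{thm:pl}?
\end{prob}

\end{document}
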